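# Screening without Tolls or Damages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A welfare-maximizing designer allocates goods to agents with two-dimensional private values. She may use wasteful tolls, damaged goods, and arbitrary lotteries. I show that she needs neither tolls nor damages when the density of values is log-concave and negatively affiliated, as it is when the two values are independent and log-concave. Every mechanism can then be replaced by a free one that gives each agent at least the same expected utility. This holds in large markets with any supplies, and in finite markets with asymmetric agents and any feasibility constraint that permits disposal. In a large market for two scarce goods, the optimal mechanism lets each agent enter one free lottery, with odds that clear the market. Tolls can become necessary if values are positively affiliated or have a third dimension.

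## 1 Introduction

Consider a housing authority with too few units in each of two developments. It can make applicants complete burdensome paperwork, which is a *toll*. It can make them wait for years, which *damages* the unit they eventually receive. Or it can let each household enter a free lottery for one development of its choice. The first two methods select households with high values but destroy part of their surplus. The third destroys nothing, but reveals only how households compare the two developments. The authority could also combine all three methods in an elaborate menu. Which mechanism is best?

With one good, the answer is classical. If values have an increasing hazard rate, a free lottery is optimal (Hartline and Roughgarden, 2008; Condorelli, 2012). With heterogeneous goods, burdens also steer agents from one good to another, and the problem becomes one of multidimensional screening. Tokarski (2025) studies it for two goods by excluding lotteries, and gives conditions under which market-clearing tolls are optimal. Noda and Okada (2024) allow lotteries and solve the problem in a large market with identically distributed, independent values and equal supplies. There, no steering is needed.

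This paper treats two-dimensional values without restricting mechanisms and without symmetry. Theorem 1 shows that tolls and damages can be removed from *any* mechanism without lowering any agent's expected utility. It requires only that each agent's density of values be log-concave and negatively affiliated. It covers finite and large markets, with unit or additive demand.

Theorem 2 then solves the large two-good market with unit demand. Some optimal menu consists of at most four free lotteries. When both goods are scarce, two suffice: each agent applies for one good, and each good is raffled among its applicants.

Three examples mark the limits of these results. Tolls can be necessary when two values are log-concave but positively affiliated. They can be necessary when three values are log-concave and negatively affiliated, so two is the largest dimension in which Theorem 1 holds. With restricted bundles, they can be necessary even for four independent uniform values.

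The proof does not construct the optimal mechanism, which can be complicated in finite markets. It examines the agents who pay the *highest* toll and lets them replace part of it by giving up some probability of receiving the goods. An inequality for log-concave measures in the plane shows that a suitable offer of this kind improves the mechanism.

Sections 2 and 3 cover earlier work and the model. Section 4 recalls the one-good argument and Section 5 states the results. Section 6 proves Theorem 1 from four lemmas, and Section 7 concludes. The appendices contain the remaining proofs.

## 2 Related literature

Wasteful screening with one-dimensional values is studied by McAfee and McMillan (1992), Hartline and Roughgarden (2008), Condorelli (2012), and Chakravarty and Kaplan (2013). Braverman, Chen, and Kannan (2016) give conditions under which random assignment is optimal when patients are divided between two hospitals.

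The closest papers are Tokarski (2025), whose model and terminology I adopt, and Noda and Okada (2024). The latter reduce the symmetric large market, with any number of goods, to a one-dimensional problem. My results are limited to two-dimensional values, but allow unequal supplies, unequal and dependent values, and finitely many agents. For finite markets with multidimensional values, recent work gives approximation guarantees (Goldner and Lundy, 2024; Ezra, Schoepflin, and Shaulker, 2024; Goldner, Lundy, and Tsilivis, 2026; Cai, Li, and Wu, 2026). Theorem 1 is exact.

A separate literature prohibits payments at the outset (Hylland and Zeckhauser, 1979; Miralles, 2012; Tokarski, 2026). Theorem 1 gives conditions under which that prohibition costs nothing when payments would be wasted. Tokarski (2026) characterizes the best payment-free mechanism for two goods, and the bound on menu size in Theorem 2 is in the same spirit. The new content of Theorem 2 is that the two-lottery menu is optimal under primitive conditions, for asymmetric goods, even when tolls are available.

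I represent welfare by a signed measure, following Rochet and Choné (1998) and Daskalakis, Deckelbaum, and Tzamos (2017). Resampling reports while preserving their distribution is an idea of Hartline and Lucier (2010). The last step of Lemma 4 adapts the transport proof of the Prékopa–Leindler inequality. Cordero-Erausquin and Maurey (2017) and Madiman, Melbourne, and Roberto (2025) prove related four-function inequalities.

## 3 Model

An agent privately knows her values $v=(a,b)\in\mathbb R_+^2$ for goods $A$ and $B$. They have density $f$. A mechanism gives her a lottery over goods, qualities in $[0,1]$, and nonnegative tolls. A good is *damaged* if its quality is below one. Let $x(v)\in[0,1]^2$ be her expected quality-weighted allocation and $c(v)\ge0$ her expected toll. For types outside a null set, I require

$$u(v):=x(v)\cdot v-c(v)\ \ge\ x(v')\cdot v-c(v'),\qquad u(v)\ge0. \tag{IC, IR}$$

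Tolls are wasted, so the agent contributes $\mathbb E\,u(v)$ to welfare. A mechanism is *free* if it uses neither tolls nor damages. I consider two kinds of markets.

**Large market.** There is a unit mass of agents, each of whom receives at most one good. The masses receiving $A$ and $B$ cannot exceed the supplies $s_A,s_B>0$. This is the market of Tokarski (2025), with fully wasteful tolls and with lotteries allowed.

**Finite market.** There are $n$ agents with independent types and densities $f_1,\dots,f_n$. The designer selects an outcome from an arbitrary finite set, possibly at random. Each outcome specifies a bundle in $[0,1]^2$ for each agent. The designer may then damage or withhold any agent's goods. Here $x$ and $c$ average over the other agents' types, so (IC) is Bayesian incentive compatibility.

A mechanism is *feasible* if it satisfies (IC), (IR), and the constraints of its market.

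### 3.1 Discussion of the model

**Scope of the finite market.** The outcome set can encode any matching or capacity constraint. Different agents may care about different pairs of goods, so the total number of goods is unrestricted.

**Damages and lotteries.** A good of quality $q$ can be replaced by an undamaged good delivered with probability $q$. Removing damages is therefore immediate once lotteries are allowed, and the difficulty lies in removing tolls. In a finite market, withheld goods may go unused.

## 4 One-dimensional heterogeneity

Suppose there is one good, whose value $a$ has a log-concave density $f$ and distribution function $F$ with support starting at zero. The envelope theorem gives

$$\mathbb E\,u(a)=\mathbb E\Big[\frac{1-F(a)}{f(a)}\,x(a)\Big]\le\mathbb E[a]\;\mathbb E[x(a)],$$

because the first factor is nonincreasing and the second is nondecreasing. The right side is the welfare from giving every type the average allocation for free.

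With two goods, giving every type the average allocation would forgo all gains from matching. The replacement must keep sorting agents between goods, and must do so without using more of either.

## 5 Two-dimensional heterogeneity

**When are tolls unnecessary?** I impose one condition on values.

**Assumption 1.** The density $f$ is log-concave. It is also *negatively affiliated*:

$$f(a,b)\,f(a',b')\le f(a,b')\,f(a',b)\qquad\text{whenever } a<a',\ b<b'.$$

The assumption holds for independent log-concave values, for truncated normal values with nonpositive correlation, and for uniform distributions on convex, downward-closed subsets of $\mathbb R_+^2$. It requires neither smoothness nor bounded support.

**Theorem 1.** *Consider a large or finite market in which every agent's density satisfies Assumption 1. For every feasible mechanism, there is a feasible free mechanism that gives each agent at least the same ex ante expected utility. In a finite market, the two mechanisms select outcomes with the same probabilities, before goods are damaged or withheld.*

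The conclusion therefore survives unequal welfare weights across agents and production costs that depend on the outcome.

**The optimal mechanism in a large market.** The *market-clearing lottery* offers a choice between good $A$ with probability $q_A$ and good $B$ with probability $q_B$. The odds solve

$$q_A\Pr(q_Aa>q_Bb)=s_A,\qquad q_B\Pr(q_Aa<q_Bb)=s_B. \tag{1}$$

This system has a unique positive solution, which scales proportionally with the supplies. Call the goods *scarce* if $q_A,q_B\le1$.

**Theorem 2.** *Consider a large market satisfying Assumption 1.*

*(i) For any supplies, some optimal mechanism is a menu of at most four free lotteries.*

*(ii) If the goods are scarce, the market-clearing lottery is optimal among all feasible mechanisms.*

For illustration, let values be uniform on $[0,1]^2$, with $s_A=0.3$ and $s_B=0.05$. The optimal odds are $q_A=0.4$ and $q_B=0.2$, and welfare is $13/60\approx0.217$. Market-clearing tolls, which Tokarski (2025) shows to be optimal without lotteries, yield about $0.047$.

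**When are tolls necessary?** Say that tolls are *necessary* if some feasible mechanism strictly outperforms every feasible mechanism without tolls. Appendix B verifies the following examples.

**Example 1 (positive affiliation).** Let $f\propto e^{-a-b}$ on $\{v\in\mathbb R_+^2:a-3b\le T\}$. This density is log-concave and positively affiliated. For large $T$, there are supplies at which tolls are necessary in the large market.

**Example 2 (three goods).** There is a log-concave density on $\mathbb R_+^3$ satisfying $f(v\vee v')f(v\wedge v')\le f(v)f(v')$ for which tolls are necessary in a large unit-demand market with positive supplies.

**Example 3 (independent values).** There is a large market with four independent, uniformly distributed values in which tolls are necessary. Each agent may receive any lottery over four fixed bundles, with free disposal.

## 6 Proof of Theorem 1

The proof works with one agent at a time. The four lemmas below are proved in Appendix A. I repeatedly use Prékopa's (1973) theorem that marginals of log-concave functions are log-concave.

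**Menus.** A *menu* is a closed set $M\subset\mathbb R_+^2\times\mathbb R_+$ of options $(x,c)$ that contains the null option and has bounded allocations. Its indirect utility is $u_M(v)=\max_{(x,c)\in M}(x\cdot v-c)$. Let $\mathcal U$ be the set of these functions, and let $\mathcal H\subset\mathcal U$ be the convex cone of those arising from menus without tolls. Every rule satisfying (IC, IR) has an indirect utility in $\mathcal U$. Almost every type has a unique best option, whose allocation is $\nabla u(v)$.

For $h\in\mathcal H$, all allocations on the menu are bounded by $h(1,1)$, and

$$h(v)\ge h(1,1)\min\{a,b\},\qquad \mathbb E\,h=\mathbb E[v\cdot\nabla h]. \tag{2}$$

Thus a sequence in $\mathcal H$ with $\mathbb E|\nabla h|^2$ bounded has a subsequence that converges locally uniformly in $\mathcal H$, with gradients converging boundedly almost everywhere.

Write $v=r(1-t,t)$, with $r>0$ and $t\in(0,1)$. Every $h\in\mathcal H$ has the form

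$$h=\int_{[0,1]}h_\tau\,dm(\tau),\qquad h_\tau(v):=\max\{\tau a,(1-\tau)b\}, \tag{3}$$

for a finite measure $m\ge0$. To see this, let $m$ on $(0,1)$ be the second derivative of $t\mapsto h(1-t,t)$. The remainder is linear. Its coefficients are $\lim_{t\to1}\partial_ah\ge0$ and $\lim_{t\to0}\partial_bh\ge0$, and these give the atoms at $\tau=1$ and $\tau=0$.

**Reducing the market to a cost function.** The main step shows that tolls do not help a designer who faces any convex cost of allocation.

**Proposition 1.** *Under Assumption 1, for every nondecreasing convex $K:\mathbb R^2\to\mathbb R$ and every $u\in\mathcal U$,*

$$\sup_{h\in\mathcal H}\mathbb E[h-K(\nabla h)]\ \ge\ \mathbb E[u-K(\nabla u)].$$

I first deduce the theorem. Let $u$ be an agent's indirect utility in the given mechanism, and put

$$J_K(h)=\mathbb E[h-K(\nabla h)]-\mathbb E[u-K(\nabla u)].$$

This is concave in $h$ and affine in $K$. For any finitely many such functions $K_j$ and any $\varepsilon>0$, some $h$ has $J_{K_j}(h)>-\varepsilon$ for all $j$. Otherwise, a separating hyperplane would give a convex combination $K$ of the $K_j$ with $J_K\le-\varepsilon$ on $\mathcal H$, contradicting Proposition 1.

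For $K(x)=(x_A)_+^2+(x_B)_+^2$, the set $\{J_K\ge-\varepsilon\}$ is compact by (2). By the finite intersection property, a single $h$ satisfies $J_K(h)\ge0$ for all $K$. Taking $K=0$, and then large multiples of a given $K$, yields

$$\mathbb E\,h\ge\mathbb E\,u,\qquad \mathbb E\,K(\nabla h)\le\mathbb E\,K(\nabla u)\ \text{ for all nondecreasing convex }K. \tag{4}$$

In the large market, apply (4) to $x_A$, $x_B$, and $(x_A+x_B-1)_+$. The free lotteries $\nabla h(v)$ then satisfy the supply and unit-demand constraints.

In the finite market, I use Strassen's (1965) theorem. It states that if bounded random vectors satisfy $\mathbb E K(Z)\le\mathbb E K(X)$ for all nondecreasing convex $K$, they can be coupled so that $Z\le\mathbb E[X\mid Z]$. Given a report $v$, the designer can therefore draw a surrogate report $v'$, whose unconditional density is $f$, such that

$$\nabla h(v)\le\mathbb E[x(v')\mid v]\quad\text{almost surely.}$$

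She does this independently for all agents and runs the original mechanism on the surrogates. She waives all tolls and replaces damages by lotteries. She then withholds each good with the probability that lowers the agent's expected allocation to $\nabla h(v)$.

The surrogate profile has the same distribution as the true one, so the distribution of outcomes is unchanged. An agent who reports $v$ receives $\nabla h(v)$ for free. Truthful reporting is optimal for her and yields $\mathbb E h\ge\mathbb E u$. This proves Theorem 1, given Proposition 1.

**Smoothing.** Call a density $f$ *regular* if it satisfies two conditions:

- On the open quadrant, $f=e^{-\Phi}$, where $\Phi$ is smooth and convex and all entries of $\nabla^2\Phi$ are nonnegative.
- Extended by zero, $f$ is $C^1$ on $\mathbb R^2$, and $f+|\nabla f|$ decays exponentially.

**Lemma 1.** *A density satisfying Assumption 1 is the almost-everywhere limit of regular densities that share an exponentially decaying upper bound.*

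It suffices to prove Proposition 1 for smooth $K$ that grows at least quadratically on $\mathbb R_+^2$. Indeed, mollifying $K$ with a symmetric kernel and adding $\varepsilon(e^{x_A}+e^{x_B})$ approximates it from above. For such $K$, the supremum is attained, by (2). The maximizers stay bounded along the sequence of densities in Lemma 1. By compactness and dominated convergence, we may also assume that $f$ is regular.

**The best free menu.** Let $h$ maximize $\mathbb E[h-K(\nabla h)]$ over $\mathcal H$. Define the marginal costs $y(v)=\nabla K(\nabla h(v))\ge0$ and the linear functional

$$L(u)=\mathbb E[u-y\cdot\nabla u].$$

Convexity of $K$ gives

$$\mathbb E[u-K(\nabla u)]\le\mathbb E[h-K(\nabla h)]+L(u)-L(h). \tag{5}$$

**Lemma 2.** *We have $L(h)=0$, and $L(u)=\int u\,d\mu$ on $\mathcal U$ for a signed measure $\mu$. The open quadrant splits into a union of rays $\Lambda_0$ and countably many open convex cones $\Lambda_1,\Lambda_2,\dots$ with the following properties.*

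*(i) $\int_{\Lambda_0}u\,d\mu\le0$ for all $u\in\mathcal U$.*

*(ii) On each $\Lambda_j$ with $j\ge1$, the vector $y$ is constant and $d\mu=(1-y\cdot\nabla\Phi)f\,dv$. Moreover, $\int_{\Lambda_j}h'\,d\mu\le0$ for all $h'\in\mathcal H$.*

Types in the same cone $\Lambda_j$ choose the same free option. Part (ii) says that no free menu separates them profitably. The next lemma shows that tolls do not help either.

**Lemma 3.** *Let $f$ be regular, $y\in\mathbb R_+^2$ a constant vector, and $d\mu=(1-y\cdot\nabla\Phi)f\,dv$. Let $\Lambda$ be an open convex cone in the quadrant. If $\int_\Lambda h\,d\mu\le0$ for all $h\in\mathcal H$, then $\int_\Lambda u\,d\mu\le0$ for all $u\in\mathcal U$.*

Lemmas 2 and 3 give $L(u)\le0=L(h)$, so (5) proves Proposition 1.

**Lowering the highest toll.** The proof of Lemma 3 starts from a simple observation. If type $v$ chooses an option carrying the highest toll, then so does $\tau v$ for every $\tau\ge1$. Call a set with this property *outward closed*. Convex outward-closed sets satisfy a two-dimensional version of the increasing hazard rate property.

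**Lemma 4.** *Let $f$ be regular and $y\in\mathbb R_+^2\setminus\{0\}$. Let $C\subset\mathbb R_+^2$ be convex and outward closed, with nonempty interior. Put $C_\ell=C\cap(C+\ell y)$. Then, for every $\ell\ge0$, we have $\Pr(C_\ell)>0$ and*

$$\mathbb E[y\cdot\nabla\Phi\mid C_\ell]\ \ge\ \mathbb E[y\cdot\nabla\Phi\mid C].$$

The designer's net weight on a type's utility is $1-y\cdot\nabla\Phi$. Lemma 4 says that its average is lower deep inside $C$ than over all of $C$. She therefore gains by shifting utility toward types near the boundary, which is what exchanging tolls for lower odds accomplishes.

## 7 Discussion

When wasteful screening is used on values satisfying Assumption 1, its justification must lie outside the model. Tokarski (2025) offers such justifications: lotteries may be distrusted, and losers may find ways to reapply. Theorem 2 gives the benchmark needed to measure what these obstacles cost. Implementing its scarce-goods mechanism does not require the designer to know the distribution, because the odds in (1) arise in equilibrium when each agent may enter one raffle.

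Several questions remain open. Example 2 uses dependent values and Example 3 restricts the available bundles. I do not know whether tolls can be necessary in a unit-demand market with three or more *independent* log-concave values. The finite-market result concerns Bayesian incentives, and its proof does not preserve dominant strategies. Finally, the results do not cover tolls whose proceeds have social value.

## Appendix A: Omitted proofs

I use the following *single-crossing inequality*. If a nonincreasing function integrates to zero against a positive measure on an interval, then its product with a nondecreasing function has nonpositive integral.

### A.1 Proof of Lemma 1

Let $\Phi=-\log f$, with value $+\infty$ where $f$ vanishes. Since $f$ is an integrable log-concave function, $\Phi(v)\ge\alpha|v|-\beta$ for some $\alpha>0$ and $\beta$. Define

$$\Phi_n(v)=\inf_w\{\Phi(w)+n|v-w|^2\}.$$

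This function is convex, has a Lipschitz gradient, and is at least $\alpha|v|-\beta-\alpha^2/4$. It converges to $\Phi$ off the boundary of the support.

It is also supermodular. Take $a<a'$ and $b<b'$, and let $w,w'$ be candidates in the infima at $(a,b)$ and $(a',b')$. At $(a,b')$ and $(a',b)$, use the candidates

$$(w_1\wedge w_1',\ w_2\vee w_2')\qquad\text{and}\qquad(w_1\vee w_1',\ w_2\wedge w_2').$$

The sum of the $\Phi$ terms does not rise, by negative affiliation. The sum of the quadratic terms does not rise, because each coordinate is now matched in order.

Mollify $\Phi_n$ at a scale that changes it by at most $1/n$. Restrict it to the open quadrant and add $1/(na)+1/(nb)$. After normalization, the corresponding densities have all the required properties. ∎

### A.2 Proof of Lemma 2

The perturbations $(1\pm\eta)h$ and $h+\eta h'$ give $L(h)=0$ and $L(h')\le0$ for all $h'\in\mathcal H$.

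**Step 1: The measure.** The field $y$ depends only on $t$. It has bounded variation in $t$, because both coordinates of $\nabla h$ are bounded and monotone in $t$. Its distributional divergence therefore has the form $dr\,D(dt)$ for a finite measure $D$.

Moreover, $D\ge0$. For smooth convex $\tilde h$, we have $\operatorname{div}\nabla K(\nabla\tilde h)=\operatorname{tr}(\nabla^2K\,\nabla^2\tilde h)\ge0$, and this inequality passes to $h$ by mollification. Since $dv=r\,dr\,dt$, integration by parts gives $L(u)=\int u\,d\mu$ with

$$d\mu=f\,\big[(1-y\cdot\nabla\Phi)\,r\,dr\,dt+dr\,D(dt)\big].$$

Let $\nu$ be the $t$-marginal of $r\,d\mu$. It is bounded below by a negative multiple of Lebesgue measure.

**Step 2: The partition.** Define the continuous function

$$\Gamma(\tau):=L(h_\tau)=\tau\int_{t\le\tau}(1-t)\,d\nu+(1-\tau)\int_{t>\tau}t\,d\nu.$$

Then $\Gamma\le0$, and $\Gamma''=\nu$ on $(0,1)$. If $m$ represents $h$ as in (3), then $\int\Gamma\,dm=L(h)=0$. Thus $\Gamma$ vanishes on the support of $m$.

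Let $Z=\{\tau\in(0,1):\Gamma(\tau)=0\}$. Let $\Lambda_0$ consist of the rays with $t\in Z$, and let the cones $\Lambda_j$ correspond to the components of $(0,1)\setminus Z$.

Each $z\in Z$ maximizes $\Gamma$, and $\nu$ has no negative atoms. Hence $\nu\{z\}=0$ and $\Gamma'(z)=0$. Together with $\Gamma(z)=0$, this gives

$$\int_{t<z}(1-t)\,d\nu=\int_{t>z}t\,d\nu=0\qquad\text{for all }z\in Z. \tag{6}$$

**Step 3: The rays.** For $z<z'$ in $Z$, we have $\nu[z,z']=\Gamma'(z')-\Gamma'(z)=0$. Each component of $[z,z']\setminus Z$ has measure zero for the same reason. Thus $\nu(Z\cap[z,z'])=0$, so the restriction of $\nu$ to $Z$ is the zero measure.

Let $\xi_1(t),\xi_2(t)\ge0$ be the densities of $dt$ and $D$ with respect to $dt+D$. For almost every $t\in Z$ under that measure,

$$\int_0^\infty\Big[\xi_1(1-y\cdot\nabla\Phi)+\frac{\xi_2}{r}\Big]r^2f\,dr=0.$$

The bracket is nonincreasing in $r$, because $y$ and $\nabla^2\Phi$ have nonnegative entries. For $u\in\mathcal U$, the ratio $u/r$ is nondecreasing in $r$. The single-crossing inequality gives (i).

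**Step 4: The cones.** Let $(t_0,t_1)$ be a component of $(0,1)\setminus Z$. It carries no $m$-mass, so $h$ is linear on its cone $\Lambda_j$. Thus $y$ is constant and $D=0$ there.

For $\tau\in[t_0,t_1]$, equation (6) gives $\int_{\Lambda_j}h_\tau\,d\mu=\Gamma(\tau)\le0$. For any other $\tau$, the restriction of $h_\tau$ to $\Lambda_j$ is a nonnegative multiple of $h_{t_0}$ or $h_{t_1}$. Now (3) gives (ii). ∎

### A.3 Proof of Lemma 3

Suppose some menu $M_0$ violates the conclusion. By dominated convergence, we may assume its tolls are bounded. Write $\bar c(M)$ for the highest toll on a menu $M$. For $\varepsilon\in(0,1)$, define

$$\omega=1-\varepsilon-y\cdot\nabla\Phi,\qquad d\tilde\mu=\mathbf 1_\Lambda\,\omega f\,dv,\qquad J(M)=\int u_M\,d\tilde\mu-\varepsilon\,\bar c(M).$$

Choose $\varepsilon$ so small that $J(M_0)>0$, and maximize $J$ over menus with $\bar c(M)\le\bar c(M_0)$.

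A maximizer exists. Setting all tolls in $M$ to zero gives $h_M\in\mathcal H$ with $|u_M-h_M|\le\bar c(M_0)$. By the hypothesis and (2),

$$\int h_M\,d\tilde\mu\le-\varepsilon\,h_M(1,1)\int_\Lambda\min\{a,b\}f\,dv.$$

Hence menus with $J\ge0$ are uniformly bounded. They form a compact set in the Hausdorff metric, on which $J$ is continuous. Fix a maximizer $M$. Its highest toll $\bar c$ is positive, since $J(M)>0$.

**Step 1: First-order conditions.** Let $\chi\ge0$ be a continuous function on $M$ that vanishes where $c\le\bar c/2$. Let $\psi(v)=\max_{i\le k}(\xi_i\cdot v+\kappa_i)$, with all $\kappa_i\ge0$. Replace each option $(x,c)$ by the $k$ options

$$\big(x+\eta\chi(x,c)\xi_i,\ c-\eta\chi(x,c)\kappa_i\big).$$

Suppose these allocations are nonnegative for small $\eta>0$. The new menu is then admissible, and its highest toll has not risen. Its indirect utility is $\max_M[x\cdot v-c+\eta\chi(x,c)\psi(v)]$. Differentiating at $\eta=0$ gives

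$$\int\chi(x(v),c(v))\,\psi(v)\,d\tilde\mu\le0. \tag{7}$$

We can also multiply each allocation by $1+\eta\chi(x,c)$, for any continuous $\chi$ and either sign of $\eta$. This gives

$$\int\chi(x(v),c(v))\;x(v)\cdot v\;d\tilde\mu=0. \tag{8}$$

Since (8) holds for all continuous $\chi$, it holds for all bounded Borel $\chi$.

**Step 2: Some option with the highest toll has negative weight.** Let $R\subset\Lambda$ be the set of types for whom an option with toll $\bar c$ is optimal. It is outward closed, because $(x-x')\cdot v\ge\bar c-c'\ge0$ remains true when $v$ is scaled up.

Use the first perturbation with $\psi=1$ and $\chi_n=(1-n(\bar c-c))_+$, for large $n$. For small $\eta$ it lowers the highest toll by $\eta$, so $\int\chi_n\,d\tilde\mu+\varepsilon\le0$. Letting $n\to\infty$ gives $\tilde\mu(R)<0$.

Define the convex function $w(t)=\max\{x\cdot(1-t,t):(x,\bar c)\in M\}$. Almost everywhere on $R$, the chosen option satisfies $x_B-x_A=w'(t)$ and $x\cdot v=rw(t)>0$. Let $I_1,I_2,\dots$ be the maximal open intervals on which $w$ is affine, and let $S$ be the rest of $(0,1)$.

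Apart from countably many points, each $t\in S$ is the only point with slope $w'(t)$, so the chosen option identifies the ray. Thus (8) implies that $\int\mathbf 1_R\,\omega r^2f\,dr=0$ for almost every $t\in S$. Since $\omega$ is nonincreasing in $r$, the single-crossing inequality applied to $-1/r$ gives $\int\mathbf 1_R\,\omega rf\,dr\ge0$.

These rays therefore contribute nonnegatively to $\tilde\mu(R)$, and some interval $I_j$ contributes negatively. That interval corresponds to a single option $(x,\bar c)$, with $x\ne0$. Let $C$ be the set of types in $\Lambda$ for whom this option is optimal. It is convex and outward closed, with nonempty interior, and

$$\tilde\mu(C)<0,\qquad\int_C x\cdot v\,d\tilde\mu=0. \tag{9}$$

**Step 3: The option cannot contain only one good.** Suppose $x_B=0$; the case $x_A=0$ is symmetric. Lowering $b$ within $\Lambda$ keeps the option optimal. Since $C$ is also outward closed, its vertical sections are intervals whose endpoints $\alpha(a)<\beta(a)$ are nondecreasing in $a$.

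I claim that $\mathbb E[y\cdot\nabla\Phi\mid a,\ \alpha<b<\beta]$ is nondecreasing in each of $a$, $\alpha$, and $\beta$. For $\alpha$ and $\beta$, this holds because $y\cdot\nabla\Phi$ is nondecreasing in $b$. For $a$, fix the endpoints and put $G(a)=\int_\alpha^\beta f(a,b)\,db$. The conditional mean equals

$$-y_A\frac{G'(a)}{G(a)}+y_B\,\frac{f(a,\alpha)-f(a,\beta)}{G(a)}.$$

The first term is nondecreasing by Prékopa's theorem. By negative affiliation, $f(a,\alpha)/G(a)$ is nondecreasing and $f(a,\beta)/G(a)$ is nonincreasing. This proves the claim.

The mean of $\omega$ over a vertical section of $C$ is therefore nonincreasing in $a$. By (9), $\int_Ca\,d\tilde\mu=0$. The single-crossing inequality applied to $-1/a$ gives $\tilde\mu(C)\ge0$, contradicting (9).

**Step 4: The option cannot contain both goods.** Suppose $x_A,x_B>0$. Note that $y\ne0$, since $\tilde\mu(C)<0$. In (7), let $\chi$ decrease to the indicator of $(x,\bar c)$. Allocations near $x$ can be perturbed in every direction. Hence $\int_C\psi\,d\tilde\mu\le0$ for every $\psi$ of the form used in Step 1.

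Write the closure $\bar C$ as a countable intersection of supporting half-planes $\{n_i\cdot v\ge\kappa_i\}$. Outward closedness forces $n_i\cdot v\ge0$ on $C$, so $\kappa_i\ge0$. For $v\in C$, define

$$g(v)=\max\{\ell\ge0:v-\ell y\in\bar C\}=\inf_{i:\ n_i\cdot y>0}\frac{n_i\cdot v-\kappa_i}{n_i\cdot y}.$$

Then $-g$ is an increasing limit of admissible functions $\psi$, so $\int_Cg\,d\tilde\mu\ge0$. But Lemma 4 and (9) imply $\tilde\mu(C_\ell)<0$ for every $\ell\ge0$. Therefore

$$\int_Cg\,d\tilde\mu=\int_0^\infty\tilde\mu(C_\ell)\,d\ell<0,$$

a contradiction. ∎

### A.4 Proof of Lemma 4

**Step 1: Coordinates.** We may take $C$ to be closed. Every point of $C$ is then a recession direction of $C$. Choose an interior point $\theta$ of $C$ that is not parallel to $y$, and write $v=py+q\theta$. Then $C=\{q\ge\varphi(p)\}$ for a finite convex function $\varphi$ on $\mathbb R$, and

$$C_\ell=\{q\ge\varphi_\ell(p)\},\qquad\varphi_\ell(p):=\max\{\varphi(p),\varphi(p-\ell)\}.$$

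Define $N(p,z)=\int_z^\infty f(py+q\theta)\,dq>0$ and $\Psi=-\log N$. Up to a constant Jacobian,

$$P(\sigma,\ell):=\Pr(C_\ell+\sigma y)=\int N(p+\sigma,\varphi_\ell(p))\,dp>0.$$

The function $\Psi$ is nondecreasing in $z$, and it is convex by Prékopa's theorem. It is also supermodular. Indeed, $y$, $\theta$, and $\nabla^2\Phi$ have nonnegative entries, so $f(py+q\theta)$ is negatively affiliated in $(p,q)$. Integrating that inequality over $q\in[z,z']$ and $q'\ge z'$ gives $N(p,z)N(p',z')\le N(p,z')N(p',z)$ for $p<p'$ and $z<z'$.

It follows that, for points $X\le Y$ and $X',Y'$ in the rectangle $[X,Y]$ with $X'+Y'=X+Y$,

$$\Psi(X')+\Psi(Y')\le\Psi(X)+\Psi(Y). \tag{10}$$

This is because the left side is convex in $X'$, and (10) holds when $X'$ is a corner.

**Step 2: A pointwise inequality.** Fix $\delta>0$. For $p,p'\in\mathbb R$, define $\alpha\le\beta$ by

$$\alpha+\beta=p+p',\qquad\beta-\alpha=\min\{|p-p'|,\delta\}.$$

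I claim that

$$\Psi(\alpha+\delta,\varphi(\alpha))+\Psi(\beta,\varphi_\delta(\beta))\le\Psi(p,\varphi(p))+\Psi(p'+\delta,\varphi_\delta(p')). \tag{11}$$

*Case 1: $p\le p'\le p+\delta$.* Here $\alpha=p$ and $\beta=p'$. Convexity gives $\varphi(p)\le\varphi_\delta(p')$, so (10) applies directly.

*Case 2: $p'<p\le p'+\delta$.* Here $\alpha=p'$ and $\beta=p$, and (11) reads

$$\Psi(p,\varphi_\delta(p))-\Psi(p,\varphi(p))\le\Psi(p'+\delta,\varphi_\delta(p'))-\Psi(p'+\delta,\varphi(p')).$$

The right side is nonnegative, so we may suppose $\varphi(p-\delta)>\varphi(p)$. By convexity of $\varphi$, the interval $[\varphi(p'),\varphi_\delta(p')]$ is then at least as long as $[\varphi(p),\varphi_\delta(p)]$, and its upper endpoint is at least as high. It therefore contains an upward translate of the latter interval. Increments of $\Psi$ in $z$ are nonnegative and nondecreasing in both arguments, which gives the inequality.

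*Case 3: $|p-p'|>\delta$.* Here $\beta=\alpha+\delta$, so $\varphi_\delta(\beta)=\max\{\varphi(\alpha),\varphi(\beta)\}$. The two points on the right of (11) have midpoint $(\beta,\bar z)$, where $2\bar z=\varphi(p)+\varphi_\delta(p')$. Since $\alpha$ is the midpoint of $p$ and $p'-\delta$, we have $\varphi(\alpha)\le\bar z$.

If also $\varphi(\beta)\le\bar z$, the left side of (11) is at most $2\Psi(\beta,\bar z)$, and convexity of $\Psi$ finishes the argument.

Otherwise $\varphi(\beta)>\bar z\ge\varphi(\alpha)$, so $\varphi$ is nondecreasing beyond $\beta$. Of the two points on the right of (11), the one with the larger first coordinate has second coordinate at least $\varphi(\max\{p,p'\})\ge\varphi(\beta)>\bar z$. The two points are thus ordered, and their rectangle contains $(\beta,\varphi(\beta))$ and $(\beta,2\bar z-\varphi(\beta))$. Finally,

$$\varphi(\alpha)+\varphi(\beta)\le\varphi(p)+\varphi(p')\le2\bar z.$$

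Now (10) and monotonicity of $\Psi$ in $z$ give (11).

**Step 3: Integration.** Define the positive, continuous, integrable functions

$$g_0(p)=N(p,\varphi(p)),\qquad g_1(p)=N(p+\delta,\varphi(p)),$$
$$g_2(p)=N(p,\varphi_\delta(p)),\qquad g_3(p)=N(p+\delta,\varphi_\delta(p)).$$

Let $G_j=\int g_j$. Inequality (11) says that $g_0(p)g_3(p')\le g_1(\alpha)g_2(\beta)$.

Let $p(\xi)$ and $p'(\xi)$, for $\xi\in(0,1)$, be the quantile functions of $g_0/G_0$ and $g_3/G_3$. Their derivatives are $\dot p=G_0/g_0(p)$ and $\dot p'=G_3/g_3(p')$. The associated functions $\alpha(\xi)$ and $\beta(\xi)$ are locally Lipschitz. Almost everywhere, their derivatives either equal $\dot p$ and $\dot p'$ in some order, or both equal $(\dot p+\dot p')/2$. They are therefore increasing, with $\dot\alpha\dot\beta\ge\dot p\dot p'$. By the Cauchy–Schwarz inequality,

$$G_1G_2\ge\Big(\int_0^1\sqrt{g_1(\alpha)\,\dot\alpha\;g_2(\beta)\,\dot\beta}\;d\xi\Big)^2\ge G_0G_3.$$

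Apply this with $\varphi_\ell$ in place of $\varphi$. Since $(\varphi_\ell)_\delta=\varphi_{\ell+\delta}$, we obtain

$$\frac{P(\delta,\ell+\delta)}{P(0,\ell+\delta)}\le\frac{P(\delta,\ell)}{P(0,\ell)}\qquad\text{for all }\ell\ge0.$$

Fix $\ell>0$, chain these inequalities from $0$ to $\ell$ with $\delta=\ell/n$, and let $n\to\infty$. This gives $\partial_\sigma\log P(0,\ell)\le\partial_\sigma\log P(0,0)$. The lemma follows because $\partial_\sigma\log P(0,\ell)=-\mathbb E[y\cdot\nabla\Phi\mid C_\ell]$. ∎

### A.5 Proof of Theorem 2

**Part (i).** By Theorem 1, it suffices to maximize $\mathbb E h$ over $h\in\mathcal H$, subject to $\mathbb E\nabla h\le s$ and $h(1,1)\le1$. By (3), this is a linear program in $m$ with three constraints. Its coefficients are continuous in $\tau$, and feasible measures have mass at most $2$, so a solution exists.

Carathéodory's theorem gives a solution with finite support. A basic optimal solution of the resulting finite program has at most three atoms. Then $h$ has at most three kinks, so it comes from at most four options.

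**Part (ii).** For $k>0$, define

$$P(k)=\Pr(a<kb),\qquad W(k)=\mathbb E\max\{a,kb\},\qquad\zeta(k)=\frac{kP(k)}{1-P(k)}.$$

On the interval where $0<P<1$, the function $\zeta$ increases strictly and continuously from $0$ to $\infty$. With $k=q_B/q_A$, system (1) becomes $\zeta(k)=s_B/s_A$ and $q_A=s_A/(1-P(k))$. It therefore has a unique solution. Let $V_f(s)=q_AW(k)$ be the resulting welfare. It suffices to prove that

$$h\in\mathcal H\ \text{ and }\ \mathbb E\nabla h\le s\quad\Longrightarrow\quad\mathbb E h\le V_f(s). \tag{12}$$

We may assume $f$ is regular. Along the sequence in Lemma 1, the solutions of (1) converge, so $V_{f_n}(s)\to V_f(s)$. A fixed $h$ as in (12) eventually satisfies the constraint with supplies $(1+\varepsilon)s$, and $V_{f_n}$ is homogeneous in $s$.

**Step 1: Two inequalities.** Put $\pi=P'$ and $B=W'$. Define $G(a,b)=\int_0^af(a',b)\,da'$, which is log-concave by Prékopa's theorem. Then

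$$P=\int G(kb,b)\,db,\qquad B=\int b\,G(kb,b)\,db,$$
$$\pi=\int b\,f(kb,b)\,db,\qquad B'=\int b^2f(kb,b)\,db.$$

An integrable log-concave function $g$ on $\mathbb R_+$ satisfies $\int g\int b^2g\le2(\int bg)^2$ (Karlin, Proschan, and Barlow, 1961). Also, $f/G$ is nonincreasing in $a$ by log-concavity and in $b$ by negative affiliation. These two facts give

$$\frac{B'}{\pi}\le2\,\frac{\int bf(kb,b)\,db}{\int f(kb,b)\,db}\le\frac{2B}{P}. \tag{13}$$

Next, if $g$ is an integrable log-concave function on $\mathbb R^2$ with $g(0)>0$, then $v\mapsto1/\int_0^\infty g(rv)\,dr$ is convex (Ball, 1988; for functions that are not even, see Brazitikos et al., 2014, Section 2.5). Apply this to $G(v+(\varepsilon,\varepsilon))e^{-\varepsilon|v|}$ along the line $v=(k,1)$, and let $\varepsilon\to0$. It follows that $1/P$ is convex, so

$$\pi'\le2\pi^2/P. \tag{14}$$

**Step 2: Concavity.** Regard $W/(1-P)$ as a function of $\zeta$. Let $\lambda_A+\lambda_B\zeta$ be its tangent line at $\zeta(k_0)$, for an arbitrary $k_0>0$. Then

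$$S(k):=W(k)-\lambda_A(1-P(k))-\lambda_BkP(k)$$

satisfies $S(k_0)=S'(k_0)=0$. Put $\Delta=\lambda_A-k_0\lambda_B$. At $k_0$, the equation $S'=0$ reads $\lambda_BP=B+\Delta\pi$. Hence

$$S''(k_0)=B'-2\lambda_B\pi+\Delta\pi'=\Big(B'-\frac{2\pi B}{P}\Big)+\Delta\Big(\pi'-\frac{2\pi^2}{P}\Big).$$

If $\Delta\ge0$, then $\lambda_A,\lambda_B>0$, and (13) and (14) give $S''(k_0)\le0$. If $\Delta<0$, exchange the names of the goods. This replaces $S(k)$ by $kS(1/k)$ and reverses the sign of $\Delta$, so the same conclusions hold.

Since $k_0$ was arbitrary, $W/(1-P)$ is concave in $\zeta$. Thus $S\le0$ everywhere, for each choice of $k_0$.

Take $k_0=q_B/q_A$. By (3), the inequality $S\le0$ implies $\mathbb E h\le\lambda\cdot\mathbb E\nabla h$ for all $h\in\mathcal H$, with the endpoints $\tau=0,1$ following by continuity. Since $S(k_0)=0$, we have $\lambda\cdot s=V_f(s)$. This proves (12). ∎

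## Appendix B: Verifying examples

Each verification finds a constant vector $y\ge0$ and a menu whose indirect utility $u$ has a strictly higher value of $L(u)=\mathbb E[u-y\cdot\nabla u]$ than every admissible toll-free menu. At supplies $s=\mathbb E\nabla u$, every feasible toll-free $h$ then satisfies

$$\mathbb E h\le L(h)+y\cdot s<L(u)+y\cdot s=\mathbb E u.$$

### B.1 Verifying Example 1

Let $\lambda=(3,9/8)$. When $T=\infty$, direct integration for $h=\max\{ka,b\}$ gives

$$\mathbb E[h-\lambda\cdot\nabla h]=-\frac{2(k-1/4)^2}{1+k}.$$

For $h=a$ the left side is also negative. The ratio $\mathbb E h_\tau/\mathbb E[\lambda\cdot\nabla h_\tau]$ is therefore uniquely maximized on $[0,1]$ at the $\tau$ corresponding to $k=1/4$.

This ratio converges uniformly in $\tau$ as $T\to\infty$. For large finite $T$, its maximum $\rho>0$ is thus attained at some $k\in(0,1/3)$. Set $y=\rho\lambda$ and $h=\max\{ka,b\}$. Then $L\le0$ on $\mathcal H$, and $L(h)=0$.

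The line $b=ka$ meets the edge $E=\{a-3b=T\}$ of the support at $a^*=T/(1-3k)$. Fix $\varepsilon>0$ with $k+2\varepsilon<1/3$. Add the lottery $(k/2+\varepsilon,\,1/2)$ to the menu, at toll $\varepsilon(a^*-\delta)$. Indirect utility rises by

$$\psi(v)=\big(\varepsilon(a-a^*+\delta)-|ka-b|/2\big)_+.$$

Within the support, $\psi$ is positive on a triangle that has one side on $E$ and shrinks proportionally with $\delta$. Let $n=(1,-3)/\sqrt{10}$ be the outer normal on $E$. Integration by parts gives

$$L(\psi)=(1-y_A-y_B)\,\mathbb E\psi-(y\cdot n)\int_E\psi f.$$

The first term is $O(\delta^3)$. Since $y\cdot n<0$, the second contributes a positive amount of order $\delta^2$. Hence $L(h+\psi)>0$ for small $\delta>0$. ∎

### B.2 Verifying Example 2

Fix $T$, $y$, and $u=h+\psi$ from Example 1. Scale $y$ up slightly, so that $L(h_\tau)<0$ for all $\tau\in[0,1]$ while $L(u)>0$. Let $w$ be the value of the third good, and take the density proportional to $e^{-a-b}$ on

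$$\{(a,b,w)\in\mathbb R_+^3:\ R\le a+w\le R+1/R,\ \ 3b+w\ge R-T\}.$$

This density is a product of log-concave functions of linear forms with nonnegative coefficients. It is therefore log-concave and satisfies the stated lattice inequality.

As $R\to\infty$, its $(a,b)$-marginal converges to the density of Example 1 under a common exponential bound. Both strict inequalities thus persist for large $R$. Tolls are then necessary when the third good has zero supply and the first two have supplies $\mathbb E\nabla u$.

Toll-free menus in the simplex form a compact set, on which welfare and demands are continuous. The strict gap therefore persists when the third supply is small and positive. ∎

### B.3 Verifying Example 3

Let $v_1,v_2$ be uniform on $[1-\eta,1+\eta]$, and let $v_3,v_4$ be uniform on $[0,T]$, where $T=1+2\eta$. The bundles are

$$x^0=(10,10,10,10),\quad x^1=(5,14,12,9),\quad x^2=(14,5,9,12),$$
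$$x^3=\tfrac13(x^0+x^1+x^2)+\varepsilon(1,1,0,0).$$

Take $y=(0,0,Q\eta,Q\eta)$. I choose $Q$ large, then $\eta$ small, then $\varepsilon$ small. For Lipschitz $\psi$,

$$L(\psi)=\mathbb E\psi+\frac{Q\eta}{T}\sum_{j=3,4}\big(\mathbb E[\psi\mid v_j=0]-\mathbb E[\psi\mid v_j=T]\big). \tag{15}$$

Use the coordinates $w=(v_1,v_2)$ and $d=(d_3,d_4)=(v_3-2v_1+v_2,\ v_4-2v_2+v_1)$. Then

$$\bar h(v):=\max_{k\le2}x^k\cdot v=x^0\cdot v+\max\{0,\ 2d_3-d_4,\ 2d_4-d_3\}.$$

Also, $x^3\cdot v-\bar h(v)=\varepsilon(v_1+v_2)-\gamma(d)$, where $\gamma$ is positively homogeneous and positive for $d\ne0$. Let $h$ be the indirect utility of any admissible toll-free menu. It is convex and homogeneous, with $h\le\max_{k\le3}x^k\cdot v$ on $\mathbb R_+^4$.

**Step 1: We may assume $h\ge\bar h$.** Let $B_0,B_1,B_2$ be the boxes in the support on which $(v_3,v_4)$ lies in a square of side $0.1$, centered at $(0.5,0.5)$, $(0.9,0.1)$, and $(0.1,0.9)$ respectively. For small $\eta$ and $\varepsilon$, bundle $x^k$ is the best bundle on $B_k$. The concave function $g_k=x^k\cdot v-h$ is therefore nonnegative there.

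The support lies within the twenty-fold dilation of $B_k$ about its center. By concavity, $g_k$ is bounded on the support by $21$ times its value at that center. It is also at least half that value on the half-size box. Since $(\bar h-h)_+=\max_k(g_k)_+$, there is an absolute constant $\kappa$ such that

$$\sup(\bar h-h)_+\le\kappa\,\mathbb E(\bar h-h)_+.$$

If $2Q\eta\kappa\le1$, then (15) gives $L(\max\{h,\bar h\})\ge L(h)$.

**Step 2: Toll-free menus gain at most $O(\varepsilon^4)$.** Put $\psi=h-\bar h$, so that $0\le\psi\le(\varepsilon(v_1+v_2)-\gamma(d))_+$. For fixed $d$, this function is convex in $w$ and bounded by $3\varepsilon$ on $[0.9,1.1]^2$. It is therefore $O(\varepsilon)$-Lipschitz in $w$ on a smaller square. It vanishes unless $|d|=O(\varepsilon)$. Hence $\Psi(w)=\int_{|d|\le1/2}\psi(w,d)\,dd$ is nonnegative, convex, and homogeneous of degree three near $(1,1)$.

Write $w=(1+\eta p,1+\eta q)$. The section of the support at $d=0$ is the polygon

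$$\Pi=\{|p|\le1,\ |q|\le1,\ 2p-q\le2,\ 2q-p\le2\}.$$

Let $E$ be the union of its two slanted edges, which lie in the faces $v_3=T$ and $v_4=T$. At the other relevant values of $d$, these edges move by $O(\varepsilon)$. Thus (15) gives, uniformly in $h$,

$$4\eta^2T^2L(\psi)=\int_\Pi\Psi\,dw-\frac{Q\eta}{\sqrt5}\int_E\Psi+O(\varepsilon^4), \tag{16}$$

where the second integral uses arc length in $w$.

Put $r=(v_1+v_2)/2$ and $z=(p-q)/r$. Then $\Psi=r^3\chi(z)$ for a nonnegative convex function $\chi$. On $E$, the variable $z$ runs over $\pm[z_1,z_2]$, where $z_1=1/(1+\eta/2)$ and $z_2=3/(2-\eta/2)$. On $\Pi$, we have $|z|\le z_2$.

By convexity, $\chi(z)\le\chi(z')+\chi(-z')$ whenever $|z|\le z_1\le z'\le z_2$. So $\int_{|z|\le z_2}\chi$ is at most an absolute constant times $\int_{z_1\le|z|\le z_2}\chi$. Since $dw=\eta r\,dr\,dz$ and $|r-1|\le\eta$, it follows that $\int_\Pi\Psi\,dw\le\kappa'\eta\int_E\Psi$ for an absolute constant $\kappa'$. Choose $Q\ge\sqrt5\,\kappa'$. Then (16) gives $L(h)\le L(\bar h)+O(\varepsilon^4)$.

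**Step 3: A toll gains order $\varepsilon^3$.** Offer $x^0,x^1,x^2$ for free, and offer $x^3$ at toll $\varepsilon(2+3\eta/2)$. Relative to $\bar h$, indirect utility rises by

$$\psi=\big(\varepsilon\eta(p+q-3/2)-\gamma(d)\big)_+.$$

Where this is positive on the support, $p,q>1/2$, so $2p-q$ and $2q-p$ are below $3/2$. For small $\varepsilon$, the function $\psi$ therefore vanishes on all the faces appearing in (15). Thus $L(\psi)=\mathbb E\psi$, which is a positive constant times $\varepsilon^3$. For small $\varepsilon$, this exceeds the bound in Step 2. ∎
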